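\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title{A short proof of the formula for the core of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13B22; Secondary 13A30, 13C40, 13H10}

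\begin{abstract}
For a broad class of ideals $I$ in Gorenstein rings, Polini and Ulrich
showed that the core of $I$ equals $J^{n+1}:I^n$, where $J$ is a minimal
reduction. We give a short proof of their theorem in its full generality,
in which an identity in the Rees algebra replaces the passage to analytic
spread one and back.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Polini and Ulrich
(\cite[4.5]{PU}) that computes the core of an ideal from one minimal
reduction. Recall that a subideal $J$ of an ideal $I$ in a Noetherian ring
is a {\it reduction} if $JI^n=I^{n+1}$ for some $n\geq 0$; the smallest such
$n$ is denoted by $r_J(I)$. Intersecting all reductions yields the
{\it core} of $I$. This ideal first appeared in work of Rees and Sally
(\cite{RS}), and Huneke and Swanson determined it for integrally closed
ideals in two-dimensional regular local rings (\cite{HS}). The general
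formula originates in a conjecture of Corso, Polini and Ulrich
(\cite{CPU2}).

Over a local ring with infinite residue field every reduction contains a
minimal one, and the minimal reductions are generated by $\ell(I)$ elements,
where $\ell(I)$ is the {\it analytic spread}. The theorem reads as follows:

\smallskip

Suppose $R$ is a Gorenstein local ring whose residue field $k$ is infinite,
and $I$ is an ideal of height $g>0$ and analytic spread $\ell$ that has the
property $G_\ell$ and satisfies $\depth R/I^j\geq\dim R/I-j+1$ for
$1\leq j\leq\ell-g$. Fix a minimal reduction $J$ and put $r=r_J(I)$. If the
characteristic of $k$ is zero or exceeds $r-\ell+g$, then
\[
\core(I)=J^{n+1}:I^n\qquad\text{for all } n\geq\max\{r-\ell+g,0\}.
\]

The property $G_\ell$ is recalled below. Both it and the depth inequalities
are vacuous for equimultiple ideals, those with $\ell=g$. The restriction on
the characteristic cannot be omitted (\cite[4.9]{PU}).

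The harder half of the theorem is the inclusion
$\core(I)\subset J^{n+1}:I^n$. In \cite{PU} it is reached in three stages.
Ideals of height and analytic spread one are treated by a socle argument.
The general case is mapped to that one by factoring out residual
intersections. The resulting inclusions are then lifted back by an induction
involving sliding depth and an $S_2$-ification. The first two stages also
depend on the structure theorems for the core in \cite[4.5 and 4.8]{CPU}.

We use none of this. Write $J=(x_1,\ldots,x_\ell)$, and let $y\in I$ and
$f\in\core(I)$. For general $c\in R^\ell$ the element $f$ lies in the
reduction $(x_1-c_1y,\ldots,x_\ell-c_\ell y)$. If one could substitute
$c_i=x_it$, this ideal would become $(1-yt)J$, and the geometric series for
$f/(1-yt)$ would give $fy^n\in J^{n+1}$ for all $n$.
Theorem~\ref{perturb} makes this computation rigorous, using only a condition
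on the associated primes of $R[It]/R[Jt]$. The characteristic then matters
only because we need $I^n$ to be generated by $n$th powers.
Theorem~\ref{perturb} and its proof are the new part of this note; they
replace \cite[3.1--4.4]{PU}. Varying a principal reduction $(x)$ to $(x+uy)$
is an older idea, see \cite[the proof of 3.8]{HS} and \cite[3.1]{PU}, and the
comparison of general with generic reductions is a theme of \cite{CPU} and
\cite{HT}.

Section~\ref{conductor} supplies the condition on associated primes and the
opposite inclusion. Its results are essentially known, and we prove them so
that the argument is complete. The canonical module of $R[Jt,t^{-1}]$ was
found by Ulrich (\cite[the proof of 2.1]{U2}). We obtain it by viewing this
ring as a residual intersection, a device that goes back to Huneke
(\cite{H}). Using it to show that $J^{n+1}:I^n$ is independent of $J$ and $n$
is the idea of \cite[2.1--2.3]{PU}. Apart from textbook material, the only
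result we use without proof is Theorem~\ref{ulrich} on residual
intersections, which is an ingredient of \cite{PU} as well.

For equimultiple ideals in Cohen-Macaulay rings of residue characteristic
zero, the formula is due independently to Huneke and Trung (\cite{HT}), after
Hyry and Smith had proved it when the Rees algebra is Cohen-Macaulay
(\cite{HyS}). Fouli, Polini and Ulrich later traded the hypothesis on the
characteristic for one on the special fiber ring (\cite[3.3]{FPU}). The
proofs in \cite{HT} and \cite{FPU} also proceed by descending to height one
and lifting.

\section*{Preliminaries}

We write $\mu$ for the minimal number of generators. A proper ideal $I$ of a
Noetherian local ring $R$ has the property $G_\ell$ if
$\mu(I_\p)\leq\hgt\p$ for all primes $\p\supset I$ of height less than
$\ell$. For an integer $\ell\geq g=\hgt I$ we abbreviate our hypotheses as
\begin{equation}\tag{$*_\ell$}
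I \text{ is } G_\ell,\quad\text{and}\quad
\depth R/I^j\geq\dim R/I-j+1\ \text{ for } 1\leq j\leq\ell-g .
\end{equation}

A {\it geometric $i$-residual intersection} of an ideal $H$ is a proper ideal
$\fb=\fa:H$, where $\fa\subset H$ is generated by $i$ elements,
$\hgt\fb\geq i$ and $\hgt(H+\fb)\geq i+1$.

\begin{theorem}[Ulrich]\label{ulrich}
Let $S$ be a Gorenstein local ring, $H$ an ideal of height $h$, and
$i\geq h-1$. Suppose that $H$ is $G_i$ and that
$\depth S/H^j\geq\dim S/H-j+1$ for $1\leq j\leq i-h+1$. If $\fb$ is a
geometric $i$-residual intersection of $H$, then $S/\fb$ is Cohen-Macaulay of
codimension $i$, with canonical module $H^{i-h+1}(S/\fb)$.
\end{theorem}

For $i\geq h$ this is \cite[2.9]{U}; see also \cite[3.1 and 3.3(5)]{EU}. The
case $i=h-1$ is trivial, as then $\fb=\fa$ is a complete intersection.

We also need standard facts on graded canonical modules (see
\cite[Sections 3.3 and 3.6]{BH}). Let $R$ be Gorenstein, let $J$ be a
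reduction of $I$, and consider the finite extension
$A=R[Jt,t^{-1}]\subset B=R[It,t^{-1}]$. If $B$ is finite over a graded
polynomial ring $S=R[Z_1,\ldots,Z_m]$, then
$\omega_B=\Ext^{m-1}_S(B,S)(-\sum\deg Z_i)$. Up to homogeneous isomorphism
this $B$-module does not depend on $S$. Its formation commutes with
localization at primes of $R$, and $\omega_B\cong\Hom_A(B,\omega_A)$.

The ring $A$ has a unique maximal homogeneous ideal, and is Cohen-Macaulay if
its localization there is. In that case $\omega_A$ is maximal Cohen-Macaulay
with endomorphism ring $A$, and a finite graded module that localizes to a
canonical module at this ideal is a shift of $\omega_A$. Moreover, if $V$ is
a maximal Cohen-Macaulay $A$-module with $A\subset V\subset R[t,t^{-1}]$,
then
\begin{equation}\label{ass}
\text{the associated primes of $R[t,t^{-1}]/V$ have height one and contain
$t^{-1}$,}
\end{equation}
since this module is the union of the modules $t^iV/V$, which are filtered by
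copies of $V/t^{-1}V$.

\section{The conductor}\label{conductor}

Our first step is to present the extended Rees algebra of a reduction as a
residual intersection. Here $\ell$ need not be the analytic spread, and $T$
stands for variables $T_1,\ldots,T_\ell$.

\begin{proposition}\label{rees}
Let $(R,\m)$ be a Gorenstein local ring, $I$ an ideal of height $g>0$
satisfying $(*_\ell)$, and $J=(x_1,\ldots,x_\ell)$ a reduction with
$I_\p=J_\p$ for all primes $\p$ of height less than $\ell$. Put
$A=R[Jt,t^{-1}]$, $B=R[It,t^{-1}]$ and $W=(1,It)^{\ell-g}A$.
\begin{enumerate}
\item[(a)] The ring $A$ is Cohen-Macaulay and $\omega_A\cong W(1-g)$.
\item[(b)] If $B/A$ is regarded as an $R[T]$-module via $T_i\mapsto x_it$,
then its associated primes are contained in $\m R[T]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S=R[T,U]$ and $M=(\m,T,U)$, and define $\pi:S\twoheadrightarrow A$ by
$T_i\mapsto x_it$, $U\mapsto t^{-1}$. Put
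\[
\fa=(x_1-T_1U,\ldots,x_\ell-T_\ell U)\subset H=(I,U),\qquad \fb=\fa:H .
\]
Since $(S/\fa)_U=R[U,U^{-1}]$, the kernel of $\pi$ is $\fa:U^\infty$. In
particular $\fa\subset\fb\subset\ker\pi\subset M$.

We check that Theorem~\ref{ulrich} applies to $H_M$, with $h=g+1$ and
$i=\ell$. For a prime $P$ of $S$ write $\p=P\cap R$. If $P\supset H$, then
$\hgt P\geq\hgt\p+1$ and $\mu(H_P)\leq\mu(I_\p)+1$, so $H$ is $G_\ell$. The
depth inequalities pass from $I$ to $H_M$ because
$S/H^j\cong\bigoplus_{\nu=1}^j(R/I^\nu)[T]$ as $R[T]$-modules.

To see that $\fb_M$ is a geometric $\ell$-residual intersection, let
$P\supset\fb$. If $U\notin P$, then $P$ contains the regular sequence
$T_i-x_i/U$ locally, so $\hgt P\geq\ell$. If $U\in P$, we claim that
$\hgt P>\ell$. This is clear when $\hgt\p\geq\ell$. Otherwise $I_\p=J_\p$,
so $H_\p=(\fa,U)_\p$ and $\p\supset I$. Every relation $\sum a_ix_i=0$ over
$R_\p$ gives $U\sum a_iT_i\in\fa_\p$, hence $\sum a_iT_i\in\fb_\p$. Over the
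residue field of $R_\p$ these linear forms span a space of dimension
$\ell-\mu(I_\p)\geq\ell-\hgt\p$. As $P$ also contains $\p$ and $U$, we get
$\hgt P\geq\hgt\p+(\ell-\hgt\p)+1$, as claimed.

Thus $(S/\fb)_M$ is Cohen-Macaulay of codimension $\ell$, and by the claim
$U$ is regular on it. Therefore
\begin{equation}\label{kernel}
\fb_M=(\ker\pi)_M .
\end{equation}
It follows that $A$ is Cohen-Macaulay and that $H^{\ell-g}A=t^{g-\ell}W$
localizes at $M$ to a canonical module. So $\omega_A\cong W(a)$ for some $a$.
To find $a$, localize at a prime $\p\supset I$ of height $g$. Either
$\ell=g$, or $I_\p=J_\p$ and $\mu(I_\p)\leq g$. In both cases $W_\p=A_\p$,
and $J_\p$ is generated by a regular sequence of length $g$. Then $A_\p$ is a
complete intersection, defined by equations of degree $0$ in $g$ variables of
degree $1$ and one of degree $-1$. Its canonical module is $A_\p(1-g)$, so
$a=1-g$. This proves (a).

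For (b), let $P$ be an associated prime of $B/A$ over $S$. By \eqref{ass} it
contains $U$ and has height $\ell+1$. Since $(B/A)_\p\neq0$ we have
$I_\p\neq J_\p$, so $\hgt\p\geq\ell$. Hence $P=(\p,U)$, which contracts to
$\p R[T]\subset\m R[T]$.
\end{proof}

The assumption on $J$ in the proposition is automatic. This is well known
(\cite[1.11]{U}), and it can be read off from \eqref{kernel}.

\begin{lemma}\label{local}
Let $R$ be a Gorenstein local ring and $I$ an ideal of height $g>0$
satisfying $(*_\ell)$. If $\p$ is a prime of height less than $\ell$, then
$I_\p$ has no proper reduction.
\end{lemma}

\begin{proof}
We may assume that $\p\supset I$. Then $\ell>g$, so $R/I$ is Cohen-Macaulay
and $\hgt I_\p=g$. The depth inequalities localize, because
$\depth N_\p\geq\depth N-\dim R/\p$ for finite modules $N$. Hence $I_\p$
satisfies $(*_m)$ for $m=\mu(I_\p)<\ell$. Replacing $R,I,\ell$ by
$R_\p,I_\p,m$, we must show that $I$ has no proper reduction if
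$\mu(I)=\ell$.

Use the notation of the preceding proof with $J=I$. At the prime $P=(\m,U)$
the ideal $H$ needs $\ell+1$ generators, so $H_P\neq\fa_P$ and $P\supset\fb$.
By \eqref{kernel}, $P\supset\ker\pi$. Thus the special fiber ring
$A/(\m,t^{-1})A$ of $I$ is the polynomial ring $S/P$. The image of a
reduction must then span all of its linear forms, and Nakayama's lemma shows
that the reduction is $I$.
\end{proof}

The colon ideal in the formula turns out to be a graded component of the
conductor of $A\subset B$.

\begin{proposition}\label{independent}
Let $R$ be a Gorenstein local ring with infinite residue field, and $I$ an
ideal of height $g>0$ and analytic spread $\ell$ satisfying $(*_\ell)$. For a
minimal reduction $J$ put
$C_J=R[Jt,t^{-1}]:_{R[t,t^{-1}]}R[It,t^{-1}]$.
\begin{enumerate}
\item[(a)] The conductor $C_J$ does not depend on $J$.
\item[(b)] $[C_J]_1=(J^{n+1}:I^n)\,t$ for all
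$n\geq\max\{r_J(I)-\ell+g,0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{local}, Proposition~\ref{rees} applies to $J$. We keep its
notation, put $s=\ell-g$, and form colons of $A$-modules in $R[t,t^{-1}]$.
One has $A\subset W\subset B$, and $W:W=A$ since $W$ is a canonical module.
If $zB\subset W$, then $zBW\subset W$, and so $zB\subset A$. Consequently
\begin{equation}\label{colon}
C_J=W:B\cong\Hom_A(B,W)\cong\omega_B(g-1).
\end{equation}
For a second minimal reduction $K$ we thus obtain a $B$-isomorphism
$C_J\to C_K$ of degree zero. Both conductors contain a power of $t^{-1}$, so
inverting $t^{-1}$ extends this map to a degree zero automorphism of the
module $R[t,t^{-1}]$. Such an automorphism is multiplication by a unit of
$R$. Hence $C_J=C_K$, proving (a).

In (b) the inclusion $\subset$ is immediate. Conversely, let
$fI^n\subset J^{n+1}$. For $j\geq n+s\geq r_J(I)$ we have
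\[
fI^j=fI^nI^sJ^{j-n-s}\subset I^sJ^{j+1-s},
\]
which gives $ftB_j\subset W$. So every element of $ftB$ is multiplied into
$W$ by a power of $Jt$. On the other hand, $(Jt,t^{-1})A$ has height
$g+1\geq2$, the quotient by it being $R/J$. By \eqref{ass}, no associated
prime of $R[t,t^{-1}]/W$ contains $Jt$. Therefore $ftB\subset W$, and
$ft\in C_J$ by \eqref{colon}.
\end{proof}

\section{The perturbation of a reduction}

This section needs no Cohen-Macaulay hypothesis and no assumption on the
characteristic. For $c\in R^\ell$ let $(T-c)$ denote the ideal
$(T_1-c_1,\ldots,T_\ell-c_\ell)$ of $R[T]$. The lemma below is a form of
generic flatness.

\begin{lemma}\label{specialize}
Let $(R,\m,k)$ be a Noetherian local ring with $k$ infinite, $N$ a finite
$R[T]$-module whose associated primes are contained in $\m R[T]$, and
$Q\in R[T]\setminus\m R[T]$. If $\xi\in(T-c)N$ for every $c\in R^\ell$ such
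that $Q(c)$ is a unit, then $\xi=0$.
\end{lemma}

\begin{proof}
Suppose $\xi\neq0$. Then $\xi$ remains nonzero in $N_{\m R[T]}$, hence in
$(N/\m^eN)_{\m R[T]}$ for some $e$ by Krull's intersection theorem. Replace
$N$ by $N/\m^eN$. Now $\ann\xi\subset\m R[T]$, and $N'=N/R[T]\xi$ has a
finite filtration with factors $k[T]/\q$, for primes $\q$ of $k[T]$.

As $k$ is infinite, there is $c\in R^\ell$ such that $Q(c)$ is a unit and the
residue of $c$ lies on none of the finitely many $V(\q)$ with $\q\neq0$. Put
$\n=(\m,T-c)$. Locally at $\n$ each factor is $0$ or $k[T]_\n$, on which the
$T_i-c_i$ form a regular sequence. Hence
$\Tor_1^{R[T]}(N',R[T]/(T-c))_\n=0$. So $\xi\in(T-c)N$ implies
$\xi\in(T-c)R[T]_\n\,\xi$, and $\xi=0$ in $N_\n$ by Nakayama's lemma. This
contradicts $\ann\xi\subset\n$.
\end{proof}

\begin{theorem}\label{perturb}
Let $(R,\m)$ be a Noetherian local ring with infinite residue field, and
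$J=(x_1,\ldots,x_\ell)$ a reduction of an ideal $I$. Regard $N=R[It]/R[Jt]$
as an $R[T]$-module via $T_i\mapsto x_it$, and suppose that its associated
primes are contained in $\m R[T]$. Then
\[
y^n\core(I)\subset J^{n+1}\qquad\text{for all } y\in I \text{ and } n\geq0 .
\]
\end{theorem}

\begin{proof}
Since $y$ is integral over $J$, there is an equation
\[
\sum_{j=0}^eQ_j(x)\,y^{e-j}=0
\]
with $e\geq1$, $Q_0=1$, and $Q_j\in R[T]$ a form of degree $j$. Put
$Q=\sum_jQ_j$. We use this equation twice.

First, if $Q(c)$ is a unit, then $J_c=(x_1-c_1y,\ldots,x_\ell-c_\ell y)$ is a
reduction of $I$. Indeed, let $L=(J,y)=(J_c,y)$. Substituting
$x_i=(x_i-c_iy)+c_iy$ in the equation gives $Q(c)y^e\in J_cL^{e-1}$. So
$L^e=J_cL^{e-1}$, and $L$ is a reduction of $I$.

Second, the element $q=Q(x_1t,\ldots,x_\ell t)$ of $R[Jt]$ factors as
\[
q=\sum_{j=0}^eQ_j(x)t^j\bigl(1-(yt)^{e-j}\bigr)=(1-yt)\,b
\qquad\text{with } b\in R[It].
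\]

Now let $f\in\core(I)$, and let $\xi$ be the class of $ftb\in R[It]$ in $N$.
Whenever $Q(c)$ is a unit we can write $f=\sum r_i(x_i-c_iy)$ with
$r_i\in R$. The identity
\[
(x_i-c_iy)\,t=(1-yt)\,x_it+(x_it-c_i)\,yt
\]
then yields
\[
ftb=q\sum_ir_ix_it+\sum_i(x_it-c_i)\,r_iytb .
\]
The first summand lies in $R[Jt]$, so $\xi\in(T-c)N$. As $N$ is finite over
$R[T]$ and $Q(0)=1$, Lemma~\ref{specialize} shows that $\xi=0$, that is,
$ftb\in R[Jt]$.

Finally, $q$ has constant term $1$, so it is a unit of the subring
$\prod_{n\geq0}J^nt^n$ of $R[\![t]\!]$. This subring therefore contains
\[
\frac{ftb}{q}=\frac{ft}{1-yt}=\sum_{n\geq0}fy^nt^{n+1},
\]
which says that $fy^n\in J^{n+1}$ for all $n$.
\end{proof}

\section{The proof of the formula}

It remains to combine the two preceding sections.

\begin{theorem}[Polini--Ulrich]\label{main}
Suppose $R$ is a Gorenstein local ring whose residue field $k$ is infinite,
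and $I$ is an ideal of height $g>0$ and analytic spread $\ell$ that has the
property $G_\ell$ and satisfies $\depth R/I^j\geq\dim R/I-j+1$ for
$1\leq j\leq\ell-g$. Fix a minimal reduction $J$ and put $r=r_J(I)$. If
$\chr k=0$ or $\chr k>r-\ell+g$, then
\[
\core(I)=J^{n+1}:I^n\qquad\text{for all } n\geq\max\{r-\ell+g,0\}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{independent}(b) the right hand side is the same for all
these $n$, so we may take $n=\max\{r-\ell+g,0\}$. For every minimal reduction
$K$, Proposition~\ref{independent} gives
\[
(J^{n+1}:I^n)\,t=[C_J]_1=[C_K]_1\subset Kt .
\]
Hence $J^{n+1}:I^n\subset\core(I)$.

Conversely, Lemma~\ref{local} and Proposition~\ref{rees}(b) show that
Theorem~\ref{perturb} applies, since $B/A=R[It]/R[Jt]$. Thus
$y^n\core(I)\subset J^{n+1}$ for all $y\in I$. The hypothesis on $\chr k$
makes $n!$ a unit of $R$, and then the elements $y^n$ generate $I^n$. This is
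trivial for $n=0$, and otherwise follows from the polarization identity
\[
n!\,y_1\cdots y_n=\sum_{\emptyset\neq E\subset\{1,\ldots,n\}}
(-1)^{n-|E|}\Bigl(\sum_{i\in E}y_i\Bigr)^n .
\]
Therefore $I^n\core(I)\subset J^{n+1}$.
\end{proof}

\begin{remark}
The characteristic entered only through polarization. In any characteristic
the same argument gives the bounds of \cite[4.8]{PU},
\[
J^{n+1}:I^n\ \subset\ \core(I)\ \subset\ J^{n+1}:\sum_{y\in I}(J,y)^n
\qquad\text{for } n\geq\max\{r-\ell+g,0\}.
\]
Indeed, Theorem~\ref{perturb} shows that
$J^{n-j}y^j\core(I)\subset J^{n+1}$ for $0\leq j\leq n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen-Macaulay rings}, revised
edition, Cambridge University Press, Cambridge, 1998.

\bibitem{CPU} A. Corso, C. Polini and B. Ulrich, The structure of the core of
ideals, Math. Ann. {\bf 321} (2001), 89--105.

\bibitem{CPU2} A. Corso, C. Polini and B. Ulrich, Core and residual
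intersections of ideals, Trans. Amer. Math. Soc. {\bf 354} (2002),
2579--2594.

\bibitem{EU} D. Eisenbud and B. Ulrich, Duality and socle generators for
residual intersections, J. Reine Angew. Math. {\bf 756} (2019), 183--226.

\bibitem{FPU} L. Fouli, C. Polini and B. Ulrich, The core of ideals in
arbitrary characteristic, Michigan Math. J. {\bf 57} (2008), 305--319.

\bibitem{H} C. Huneke, Strongly Cohen-Macaulay schemes and residual
intersections, Trans. Amer. Math. Soc. {\bf 277} (1983), 739--763.

\bibitem{HS} C. Huneke and I. Swanson, Cores of ideals in $2$-dimensional
regular local rings, Michigan Math. J. {\bf 42} (1995), 193--208.

\bibitem{HT} C. Huneke and N.V. Trung, On the core of ideals, Compos. Math.
{\bf 141} (2005), 1--18.

\bibitem{HyS} E. Hyry and K. Smith, On a non-vanishing conjecture of Kawamata
and the core of an ideal, Amer. J. Math. {\bf 125} (2003), 1349--1410.

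\bibitem{PU} C. Polini and B. Ulrich, A formula for the core of an ideal,
Math. Ann. {\bf 331} (2005), 487--503.

\bibitem{RS} D. Rees and J.D. Sally, General elements and joint reductions,
Michigan Math. J. {\bf 35} (1988), 241--254.

\bibitem{U} B. Ulrich, Artin-Nagata properties and reductions of ideals,
Contemp. Math. {\bf 159} (1994), 373--400.

\bibitem{U2} B. Ulrich, Ideals having the expected reduction number, Amer. J.
Math. {\bf 118} (1996), 17--38.

\end{thebibliography}

\end{document}
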